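# The cohomology of moduli of real vector bundles away from the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Schaffhauser computed the mod 2 Poincaré series of the stacks of semistable real and quaternionic bundles on a real curve. We compute these series over every other field in three cases: odd rank, quaternionic bundles, and real bundles of even rank that are non-orientable on at most one real circle (with one exception). In these cases the Kirwan map is surjective and the integral cohomology has no odd torsion. In odd rank the Betti numbers away from 2 do not depend on the real structure.

## 1. Results

Let $X$ be a smooth projective geometrically connected curve over $\mathbb R$ of genus $g\ge2$. Let $(M,\sigma)$ be its Klein surface and $C_1,\dots,C_n$ its real circles. Call $X$ *exceptional* if $n=1$ and $M/\sigma$ is orientable.

A real vector bundle has a *type* $\alpha=(r,d,w)$. Here $r$ is the rank, $d$ is the degree, and $w\in\mathbb F_2^n$ records the circles on which the real part is non-orientable. The number $|w|$ of such circles is congruent to $d$ mod 2. Types classify real bundles topologically, and $(r,d)$ classifies quaternionic bundles [BHH].

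Let $\mathcal B_\alpha$ be the stack of bundles of type $\alpha$, denoted $[\mathcal C^\tau/\mathcal G^\tau_{\mathbb C}]$ in [LS], and let $\mathcal B^{ss}_\alpha$ be its semistable part. If $\gcd(r,d)=1$, the moduli space $\mathcal M_\alpha$ is a closed manifold of dimension $r^2(g-1)+1$. The map $\mathcal B^{ss}_\alpha\to\mathcal M_\alpha$ has fibre $\mathbb{RP}^\infty$, so it is a cohomology isomorphism once 2 is inverted.

### Previous results

Liu–Schaffhauser [LS] and Baird [B1] computed the mod 2 Poincaré series of $\mathcal B_\alpha^{ss}$. Later mod 2 results concern maximality [BS], Higgs bundles [B4] and the cohomology ring of $\mathcal B_\alpha$ [DN].

In characteristic other than 2, the best results I know are due to Baird.

* For $r=2$ and $d$ odd, $H^*(\mathcal M_\alpha)$ is an exterior algebra with series $(1+t)^g(1+t^3)^{g-1}$, for all but one type [B2].
* With fixed determinant, all Betti numbers are computed for $r=2$ and $g$ odd. In higher rank they are computed in degrees at most $g(r-1)-2$, where the unstable strata do not contribute [B3].

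### New results

Put
$$Q_r=\frac{\prod_{k=1}^r(1+t^{2k-1})^g}{\prod_{k=2}^r(1-t^{4\lfloor k/2\rfloor})},\qquad Q_r^{(0)}=\frac{t^{r-1}(1+t)}{1+t^{2r-1}}\,Q_r,\qquad Q_r^{(1)}=\frac{1-t^{2r}}{1+t^{2r-1}}\,Q_r .$$
Let $\langle x\rangle\in(0,1]$ be defined by $x+\langle x\rangle\in\mathbb Z$. For a composition $\mathbf r=(r_1,\dots,r_l)$ of $r$ and $\epsilon\in\{0,1\}^{l-1}$, put $s_i=r_1+\dots+r_i$ and
$$\Phi(\mathbf r,\epsilon)=(-1)^{l-1}\,t^{(g-1)\sum_{i<k}r_ir_k}\prod_{i=1}^{l-1}\frac{t^{\,2(r_i+r_{i+1})\left\langle \frac{s_id}{2r}-\frac{\epsilon_i}{2}\right\rangle}}{1-t^{2(r_i+r_{i+1})}} .$$

**Theorem 1.1.** Let $\Bbbk$ be a field of characteristic $\ne2$. Let $P$ be the Poincaré series over $\Bbbk$ of the stack of semistable real or quaternionic bundles of a fixed topological type, of rank $r$ and degree $d$. Coprimality is not assumed.

**(a)** Let $r$ be odd, with the type otherwise arbitrary. If $d$ is odd, replace it by $d+r$ in $\Phi$. Then
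$$P=\sum_{\mathbf r:\ \text{all }r_i\text{ odd}}(-t)^{-(l-1)/2}\,\Phi(\mathbf r,0)\prod_{i=1}^l Q_{r_i}.$$

**(b)** Let $r$ be even, and let the bundles be quaternionic, or real with $w=0$. Then
$$P=\sum_{\mathbf r:\ \text{all }r_i\text{ even}}\Phi(\mathbf r,0)\prod_{i=1}^l Q_{r_i}.$$

**(c)** Let $r$ be even, $|w|=1$, and $X$ not exceptional. Put $\epsilon_0=0$, $\epsilon_l=1$ and $j(\epsilon)=\sum_{i=1}^l|\epsilon_i-\epsilon_{i-1}|$. Then
$$P=\sum_{\mathbf r:\ \text{all }r_i\text{ even}}\ \sum_{\epsilon}(-t)^{-(j(\epsilon)-1)/2}\,\Phi(\mathbf r,\epsilon)\prod_{i=1}^l Q^{(|\epsilon_i-\epsilon_{i-1}|)}_{r_i}.$$

In all three cases the Kirwan map $H^*(\mathcal B;\Bbbk)\to H^*(\mathcal B^{ss};\Bbbk)$ is surjective.

**Corollary 1.2.**

1. In these cases $H^*(\mathcal B^{ss};\mathbb Z)$ has no odd torsion. The same holds for $\mathcal M_\alpha$ when $\gcd(r,d)=1$.
2. In odd rank the Betti numbers over $\Bbbk$ depend only on $(g,r,d)$.
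3. If $n>0$, the stack of semistable quaternionic bundles has torsion-free integral cohomology.

*Proof.* The integral groups are finitely generated and $P$ is independent of $\Bbbk$, which gives (1). Part (2) is read off from (a). For (3), formula (b) coincides with the mod 2 formula of [LS, Theorem 6.2(5)]. ∎

For example, if $r=3$ and $3\nmid d$, every component of the real moduli space has
$$P=(1+t)^g\,\frac{(1+t^3)^g(1+t^5)^g-t^{3g}(1+t)^{2g}}{(1-t^4)^2}.$$
For $r=2$, part (c) gives Baird's polynomial. For $r=4$ it gives
$$P=(1+t)^g(1+t^3)^g\,\frac{(1+t^5)^g(1+t^7)^{g-1}-t^{4g-1}(1+t)^{g+1}(1+t^3)^{g-2}}{(1-t^4)^2}.$$

The theorem does not cover real bundles of even rank with $|w|\ge2$, or with $|w|=1$ on an exceptional curve.

### Method

The mod 2 proof uses central subgroups $\{\pm1\}^l$ to show that Euler classes are not zero divisors. These subgroups are invisible over $\Bbbk$, and the Harder–Narasimhan stratification is no longer perfect in general. We use strata whose Gysin maps are either injective or zero. The zero maps produce the factors $-t^{-1}$. The main step is Proposition 5.1, which provides a non-zero-divisor on twisted cohomology in even rank.

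The framework is that of [AB] and [LS]. The use of acyclic Thom spaces and the Eilenberg–Moore method of §3 come from Baird [B1–B3, B5]. Vanishing Gysin maps were studied for a different involution by Ho and Liu [HL]. Section 5 uses Hecke correspondences, due to Narasimhan and Ramanan, and pairs in the spirit of Thaddeus [T]. The final inversion is that of Zagier [Z] and Reineke [R].

Bundles are real until §7.

## 2. Stacks, strata and orientations

### Conventions

Cohomology has coefficients in $\Bbbk$. A class $o\in H^1(Y;\mathbb F_2)$ defines a rank one local system with monodromy $\pm1$, and $H^*(Y,o)$ denotes its cohomology.

Our stacks are unions of components of real loci of smooth algebraic stacks. On a finite type open set, framing the sections of high twists gives a presentation $[Y/G]$, with $Y$ smooth and $G$ a product of general linear groups. Its cohomology means $H^*_{G(\mathbb R)}(Y(\mathbb R))$. For $\mathcal B_\alpha$ this agrees with the gauge-theoretic definition, because framed Dolbeault operators form a principal bundle over both presentations.

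In a bounded range of degrees the Borel constructions can be replaced by manifolds. So we have Thom isomorphisms and proper pushforwards, with the usual orientation twists. A closed smooth substack $S\subset Y$ with normal bundle $N$ gives an exact sequence
$$\cdots\to H^{*-\operatorname{rk}N}(S,o+w_1N)\to H^*(Y,o)\to H^*(Y\setminus S,o)\to\cdots .$$
The first arrow is the *Gysin map*. Followed by restriction to $S$, it is multiplication by the twisted Euler class $e(N)$. In particular, for a vector bundle $W$ on $Y$,
$$H^j(Y)\to H^j(W\setminus0)\text{ is onto}\iff e(W)\text{ is injective on }H^{j+1-\operatorname{rk}W}(Y,w_1W).\tag{2.1}$$

For families $F,G$ of coherent sheaves on $X$, the *stack of extensions* of $G$ by $F$ has fibres $[\operatorname{Ext}^1(G,F)/\operatorname{Hom}(G,F)]$. It is smooth over its base, of relative dimension $-\chi(G,F)$, and has the same cohomology as its base.

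### Strata

Let $\mathcal B_\alpha^{>\mu}$ be the open substack on which all Harder–Narasimhan slopes exceed $\mu$. It is of finite type. Define $\mathcal B_\alpha^{\ge\mu}$ and $\mathcal B_\alpha^{\le\mu}$ similarly. Possible slopes form a discrete set, so $\mathcal B_\alpha^{\ge\mu}=\mathcal B_\alpha^{>\mu-\varepsilon}$ for small $\varepsilon$. Also $\mathcal B_\alpha^{ss}=\mathcal B_\alpha^{\ge d/r}$.

Let $\mu<d/r$. For $E\notin\mathcal B_\alpha^{>\mu}$, let $F\subset E$ be the part of the Harder–Narasimhan filtration with slopes $>\mu$, and let $G=E/F$. Both are nonzero, and $\operatorname{Hom}(F,G)=0$.

As in [AB, §7] and [LS, §5], the locus where $F$ and $G$ have types $\beta$ and $\gamma$ is smooth and locally closed. It is the stack of extensions over $\mathcal B_\beta^{>\mu}\times\mathcal B_\gamma^{\le\mu}$. Its normal bundle is $\operatorname{Ext}^1(F,G)$, of rank
$$\kappa(\beta,\gamma)=r_\beta r_\gamma(g-1)+d_\beta r_\gamma-d_\gamma r_\beta\ \ge\ d-r\mu .\tag{2.2}$$
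We use these loci in two ways.

* For irrational $\mu$ they stratify $\mathcal B_\alpha\setminus\mathcal B_\alpha^{>\mu}$. Order them by the upper semicontinuous function $\deg F-\mu\operatorname{rk}F$.
* For $\nu<d/r$ they stratify $\mathcal B_\alpha^{\ge\nu}\setminus\mathcal B_\alpha^{>\nu}$ by *wall strata* $S_{\beta,\gamma}$. These are stacks of extensions over $\mathcal B_\beta^{>\nu}\times\mathcal B_\gamma^{ss}$, with $\gamma$ of slope $\nu$. Order them by $r_\gamma$.

In both cases the strata can be added to the open part one at a time, each being closed in the resulting open set.

### Orientations

Fix points $x_j\in C_j$ and a non-real point $q\in M$. On $\mathcal B_\alpha$ define
$$\lambda=w_1(\det R\Gamma(X,E)),\qquad a_j=w_1(E_{x_j}),\qquad c=c_r(E_q).$$
For $v\in\mathbb F_2^n$ write $v\cdot a=\sum v_ja_j$.

**Lemma 2.1.** On $\mathcal B_\beta\times\mathcal B_\gamma$,
$$w_1(R\operatorname{Hom}(F,G))=r_\gamma\lambda(F)+w_\gamma\cdot a(F)+r_\beta\lambda(G)+w_\beta\cdot a(G).$$

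*Proof.* Twisting a bundle by a point of $C_j$ adds $a_j$ to $\lambda$. Twisting by a conjugate pair adds nothing, since the difference of the indices is a complex vector bundle. Thus twisting by a fixed line bundle $L$ adds $w(L)\cdot a$. Since $w(K_X)=0$, Serre duality gives $\lambda(F^*)=\lambda(F)$.

Both factors are connected, so it suffices to check the formula on one slice in each direction. Take the fixed bundle to be the sum of a trivial bundle and a line bundle, and apply the preceding remarks. ∎

## 3. The stack of all bundles

The stack $\mathcal B_\alpha$ has the homotopy type of a component of the space of conjugation-equivariant maps $M\to BU(r)$.

**Lemma 3.1.** Let $u\in\mathbb F_2^n$. Then $H^*(\mathcal B_\alpha,\lambda+(u+w)\cdot a)=0$, except possibly when $r=1$, $M/\sigma$ is orientable and $u=(1,\dots,1)$.

*Proof.* A nontrivial sign local system on a connected H-space has zero cohomology. Indeed, translation along a suitable loop is a homotopy from the identity to itself that acts on the coefficients by $-1$.

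*Case 1: $r\ge2$ and $n\ge1$.* Restrict to the complement of a small invariant disc about a real point $x$ different from the $x_j$. This is a fibration whose fibre consists of components of $\Omega(U(r)/O(r))$. The classes $a_j$ vanish on the fibre.

For a fixed bundle $\widetilde E$, the kernels of the surjections $\widetilde E\to\mathcal O_x$ form an $\mathbb{RP}^{r-1}$ in a fibre, and on it $\lambda$ is the tautological class. So the twisted cohomology of the fibre vanishes, and hence so does that of the total space.

*Case 2: $M/\sigma$ is non-orientable.* Choose a circle in $M$ on which $\sigma$ is antipodal, and restrict to the complement of a thin invariant annulus around it. A component $\Psi$ of the fibre is the homotopy fibre of the map $U(r)\to SU(r)$, $h\mapsto h\bar h$.

The fibration $\Omega SU(r)\to\Psi\to U(r)$ has simply connected fibre. Its monodromy is trivial, since it is pulled back from $SU(r)$. So every nontrivial sign local system on $\Psi$ comes from $U(r)$ and has zero cohomology.

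Again the $a_j$ vanish on $\Psi$. Let $q_s$ travel halfway around the circle, and choose surjections $\widetilde E\to\mathcal O_{q_s+\bar q_s}$ whose kernels $E_s$ form a loop. The real plane bundle $H^0(\widetilde E/E_s)$ has antilinear monodromy. Hence $\lambda\neq0$ on $\Psi$.

*Case 3: $r=1$ and some $u_j=0$.* Here $\mathcal B_\alpha$ is equivalent to a connected H-space. Consider the loop $\widetilde E(-x)$, with $x$ running around $C_j$. On it $\lambda=w_j(\widetilde E)=w_j+1$, $a_j=1$, and the other $a_k$ vanish. So the local system is nontrivial. ∎

Write $\delta=(1,0,\dots,0)\in\mathbb F_2^n$.

**Proposition 3.2.**

1. If $v_j=w_j=1$ for some $j$, then $H^*(\mathcal B_\alpha,v\cdot a)=0$.
2. Let $w=0$. Then $H^*(\mathcal B_\alpha)$ has series $Q_r$. Multiplication by $c$ is injective for even $r$, and $c=0$ for odd $r$. For a line bundle $L$ with $w(L)=0$, the map $E\mapsto E\oplus L$ induces a surjection onto $H^*(\mathcal B_\alpha)$.
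3. Let $r$ be even, $n\ge1$, and $X$ not exceptional. If $w=0$, then $H^*(\mathcal B_\alpha,a_1)$ has series $Q_r^{(0)}$ and $c$ is injective on it. If $w=\delta$, then $H^*(\mathcal B_\alpha)$ has series $Q_r^{(1)}$ and $c=0$.

*Proof.* Cut $M/\sigma$ along one-sided circles, if necessary, to get a connected orientable surface $\Sigma$ of genus $h$ with $m\ge1$ boundary circles. Then $2h+m-1=g$. Each boundary circle is either real or antipodal in $M$. Let $\mathcal L_j$ classify the real bundles of the given type on the $j$-th circle. Then $\mathcal B_\alpha$ is a component of the homotopy pullback of
$$\operatorname{Map}(\Sigma,BU(r))\longrightarrow (LBU(r))^m\longleftarrow\textstyle\prod_j\mathcal L_j .$$

Write the $k$-th Chern class on $LBU(r)\times S^1$ as $c_k\otimes1+b_k\otimes[S^1]$. The universal cover $\widetilde L$ of $LBU(r)$ is the homotopy quotient $SU(r)_{hU(r)}$ for conjugation. By Leray–Hirsch its cohomology is
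$$R=\Bbbk[c_1,\dots,c_r]\otimes\Lambda[b_2,\dots,b_r].$$
The determinant of the holonomy is constant on $\mathcal L_j$, so $\mathcal L_j\to LBU(r)$ lifts to $\widetilde L$. Therefore $\mathcal B_\alpha$ is the homotopy pullback of
$$Z=\big(U(r)^{2h}\times SU(r)^{m-1}\big)_{hU(r)}\longrightarrow\widetilde L^m\longleftarrow\textstyle\prod_j\mathcal L_j.\tag{3.1}$$
Again by Leray–Hirsch,
$$H^*(Z)=A\otimes R^{\otimes m}\big/\big(c_k^{(j)}-c_k^{(1)},\ \textstyle\sum_jb_k^{(j)}\big),$$
where $A$ is exterior on $2h$ generators in each degree $1,3,\dots,2r-1$.

*The boundary factors.* Let $R_r^+$ be the free graded-commutative algebra on the $c_k$ and $b_k$ with $k\le r$ even. For odd $k$, the classes $c_k$ and $b_k$ vanish on $\mathcal L_j$. This is because $\overline E\cong\sigma^*E$ and $\sigma$ is homotopic to the identity on the circle. Call a factor *standard* if its cohomology is $R_r^+$.

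For an antipodal circle, $\mathcal L_j$ is the space of paths in $BU(r)$ from a point to its conjugate. In the fibration $U(r)\to\mathcal L_j\to BU(r)$, the $k$-th generator of the fibre transgresses to $(1-(-1)^k)c_k$. For even $k$, the class $b_k$ restricts to twice that generator. So this factor is standard.

For a real circle, the double cover of $\mathcal L_j$ defined by $a_j$ is $LBSO(r)$ if $w_j=0$. If $w_j=1$, it is the loop space twisted by a reflection. There are three cases.

* If $r$ is odd, then $O(r)=SO(r)\times\{\pm1\}$. The factor is standard and $H^*(\mathcal L_j,a_j)=0$.
* If $r$ is even and $w_j=0$, the cover has cohomology $R_{r-2}^+\otimes\Bbbk[e]\otimes\Lambda[\bar e]$. Here $e$ and $\bar e$ are the Künneth components of the Euler class, of degrees $r$ and $r-1$. The deck transformation negates both, and $c_r=\pm e^2$, $b_r=\pm2e\bar e$. So the untwisted factor is standard, and $H^*(\mathcal L_j,a_j)$ is free on $e,\bar e$ over $R_{r-2}^+[c_r]$.
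* If $r$ is even and $w_j=1$, the generator of $H^*(SO(r))$ corresponding to $e$ transgresses to $\pm2e$. So $H^*(\mathcal L_j)=R_{r-2}^+$, $c_r=0$, and $H^*(\mathcal L_j,a_j)=0$.

*The spectral sequence.* The base of (3.1) is simply connected, so the Eilenberg–Moore spectral sequence converges [McC, Ch. 7]. For twisted coefficients, pass to the double covers and take eigenspaces. Let $H_j$ be the cohomology of $\mathcal L_j$ with the relevant twist. By the Koszul–Tate resolution, $E_2$ is the homology of
$$A\otimes\bigotimes_jH_j\otimes\Lambda[y_{jk}]_{2\le j\le m,\ 1\le k\le r}\otimes\Gamma[z_k]_{2\le k\le r},$$
$$dy_{jk}=c_k^{(j)}-c_k^{(1)},\qquad dz_k=\textstyle\sum_jb_k^{(j)}.$$
Here $\Gamma$ denotes divided powers, and $y_{jk}$, $z_k$ have total degrees $2k-1$, $2k-2$. In case (1) some $H_j$ vanishes, which proves (1).

In case (2) all factors are standard. In case (3) exactly one is not, and $m\ge2$ because $X$ is not exceptional. Put that factor last. In both cases a linear change of variables shows that $\bigotimes H_j$ is free over the free graded-commutative algebra on the $dy_{jk}$ and $dz_k$ with $k$ even. For odd $k$ the differentials vanish. Hence
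$$E_2=A\otimes\Lambda[y_{jk}]_{k\text{ odd}}\otimes\Gamma[z_k]_{k\text{ odd}}\otimes\Big(\bigotimes_jH_j\Big)\Big/(dy_{jk},dz_k)_{k\text{ even}}.\tag{3.2}$$
Its series is $Q_r\cdot P_t(H_m)/P_t(R_r^+)$, which is the claimed series in each case.

Over $\mathbb Q$, the three spaces in (3.1) have free graded-commutative cohomology, also after passing to the double covers. Choosing cocycles for the generators identifies their diagram of rational forms, up to homotopy, with their diagram of cohomology rings. So the spectral sequence degenerates over $\mathbb Q$. Over $\Bbbk$, the series of $E_2$ is the same, and the Betti numbers are at least the rational ones. So it degenerates over $\Bbbk$ too.

If $H_m$ is free over $\Bbbk[c_r]$, so is (3.2), and this gives the injectivity of $c$. The vanishing of $c$ in the other cases follows by moving $q$ to the last boundary circle. Finally, adding $L$ gives a map of diagrams (3.1). It sends each generator with $k\le r$ to the generator of the same name. So it is surjective on $E_2=E_\infty$, and hence on cohomology. ∎

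## 4. Three systems of coefficients

For $(\rho,u)\in\mathbb F_2\times\mathbb F_2^n$, define on every $\mathcal B_\alpha$ the class
$$o_\alpha=(\rho+r)\lambda+(u+w)\cdot a .$$
By Lemma 2.1, on a stack of extensions of $G$ by $F$ we have
$$o_{\beta+\gamma}+w_1(R\operatorname{Hom}(F,G))=o_\beta+o_\gamma.\tag{4.1}$$

We use three systems, one for each part of the theorem. In each system certain types are called *even* or *odd*, and all other types are called *null*.

| System | $(\rho,u)$ | Even types | $o_\alpha$ on even types | Odd types |
|---|---|---|---|---|
| (a) | $(1,0)$ | $r$ even, $w=0$ | $\lambda$ | $r$ odd, $w=0$ |
| (b) | $(0,0)$ | $r$ even, $w=0$ | $0$ | none |
| (c) | $(0,\delta)$ | $r$ even, $w=0$ | $a_1$ | $r$ even, $w=\delta$ |

System (c) is used only when $n\ge1$ and $X$ is not exceptional. A sum of non-null types is non-null, and parity is additive. For odd types, $o_\alpha=0$ and $c=0$.

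**Lemma 4.1.** If $\alpha$ is null, then $H^*(\mathcal B_\alpha^{>\mu},o_\alpha)=0$ for all $\mu$.

*Proof.* Lemma 3.1 and Proposition 3.2(1) give $H^*(\mathcal B_\alpha,o_\alpha)=0$. Each wall stratum has a null factor of smaller rank. By (4.1), the Künneth formula and induction on the rank, removing it does not change the cohomology. So the groups are independent of $\mu<d/r$. Let $\mu\to-\infty$ and use (2.2). For $\mu\ge d/r$ the stack is empty. ∎

The next lemma replaces the Atiyah–Bott criterion.

**Lemma 4.2.** Let $F,G$ be families of bundles over $\mathcal B_\beta^{>\mu}\times V$ with $\operatorname{Hom}(F,G)=0$ at every point. Suppose one is the universal bundle of the first factor and the other is pulled back from $V$. Suppose $c$ is injective on $H^*(\mathcal B_\beta^{>\mu},o)$. Then the Euler class of $N=\operatorname{Ext}^1(F,G)$ is injective on $H^*(\mathcal B_\beta^{>\mu}\times V,o+o')$, for every twist $o'$ on $V$.

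*Proof.* Filter the Künneth decomposition by the degree in $V$. On the associated graded, $e(N)$ acts through its restrictions to the slices $\mathcal B_\beta^{>\mu}\times\{v\}$. So we may assume that $V$ is a point.

Let $E$ be the universal bundle. By Serre duality, $N^*=\operatorname{Hom}(G,F\otimes K_X)$. The family is bounded, so for large $k$ these homomorphisms are determined by their $k$-jets at $q$. The bundle of jets has a filtration whose quotients are all $E_q$, or all $E_q^*$. Thus, as real topological bundles, $N\oplus N'\cong E_q^{\oplus k'}$ for some $N'$ and $k'$. Therefore $e(N)e(N')=\pm c^{k'}$, which acts injectively. ∎

## 5. The top Chern class is not a zero divisor

**Proposition 5.1.** In each system the following hold for all $\mu$.

**(Sur)** If $\alpha$ is odd, or is even in system (b), then $H^*(\mathcal B_\alpha)\to H^*(\mathcal B_\alpha^{>\mu})$ is onto.

**(Inj)** If $\alpha$ is even, then $c$ is injective on $H^*(\mathcal B_\alpha^{>\mu},o_\alpha)$.

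*Proof.* We treat system (b) first, and then (c) and (a), each by induction on $r$. We may assume that $\mu$ is irrational and $\mu<d/r$.

**Step 1: (Sur) in rank $r$.** Every wall stratum has a null factor or an even factor, of smaller rank. Its Gysin map is injective by (4.1), Lemmas 4.1 and 4.2, and the induction hypothesis. So removing it induces a surjection on cohomology. Together with (2.2), this proves (Sur).

**Step 2: an enlargement.** Let $\alpha=(r,d,0)$ with $r$ even. Choose an object $T$ of the derived category of $X$ as follows:

* in system (b), $T=\mathcal O_{q+\bar q}$;
* in system (c), $T=\mathcal O_{x_1}$;
* in system (a), $T=L[1]$, where $L$ is a power of $\mathcal O(-q-\bar q)$ with $\operatorname{Ext}^1(L,E)=0$ for all $E\in\mathcal B_\alpha^{>\mu}$.

Then $W=\operatorname{Ext}^1(T,E)$ is a vector bundle on $\mathcal B_\alpha^{>\mu}$. It is isomorphic to $E_q$, $E_{x_1}$ or $\operatorname{Hom}(L,E)$ respectively. In each case $w_1(W)=o_\alpha$.

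Let $\mathcal H$ be the stack of pairs $(E,\xi)$ with $E\in\mathcal B_\alpha$ and $0\ne\xi\in\operatorname{Ext}^1(T,E)$. Such a pair defines a triangle $E\to\widetilde E\to T$.

In systems (b) and (c), $\widetilde E$ is a vector bundle, of type $\tilde\alpha=(r,d+2,0)$ or $(r,d+1,\delta)$. The stack $\mathcal H$ is then also the complement of the zero section in $\operatorname{Hom}(\widetilde E,T)$ over $\mathcal B_{\tilde\alpha}$. In system (a), $\xi$ is an injection $L\to E$, and $\widetilde E=E/L$ is a coherent sheaf. The stack $\mathcal H$ is then open in the stack of extensions of coherent sheaves by $L$. In all cases $\mathcal H$ is smooth, with
$$\dim\mathcal H=-\chi(E,E)-\chi(T,E).\tag{5.1}$$
The same definition and formula apply to bundles of any type.

Define open substacks $\mathcal H^-\subset\mathcal H^+\subset\mathcal H$, both of finite type, by
$$\mathcal H^-=\{E\in\mathcal B_\alpha^{>\mu}\}=W\setminus0,$$
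$$\mathcal H^+=\{\widetilde E\text{ has no nonzero quotient bundle of slope}\le\mu\}.$$

*Claim: $H^*(\mathcal H^+)\to H^*(\mathcal H^-)$ is onto.*

Stratify $\mathcal H^+\setminus\mathcal H^-$ by the types $\beta,\gamma$ of $F\subset E$ and $G=E/F$, as in §2. The image $\xi_G\in\operatorname{Ext}^1(T,G)$ of $\xi$ is nonzero, since otherwise $E\to G$ would factor through $\widetilde E$. So $(G,\xi_G)$ defines a sheaf $\widetilde G$, and we have an exact sequence
$$0\to F\to\widetilde E\to\widetilde G\to0 .$$
Conversely, any such extension recovers $(E,\xi)$ by pullback along $G\to\widetilde G$. Since $F$ has slopes $>\mu$, the condition defining $\mathcal H^+$ holds for $\widetilde E$ exactly when it holds for $\widetilde G$.

These constructions work in families. So the scheme-theoretic preimage in $\mathcal H^+$ of the stratum of $\mathcal B_\alpha$ is the stack of extensions of $\widetilde G$ by $F$ over $\mathcal B_\beta^{>\mu}\times V$. Here $V$ is open in the stack of pairs $(G,\xi_G)$.

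By (5.1), this preimage is smooth of codimension $-\chi(F,G)=\kappa(\beta,\gamma)$. Hence $\mathcal H^+\to\mathcal B_\alpha$ is transverse to the stratum, and the normal bundle of the preimage is $\operatorname{Ext}^1(F,G)$.

Since $r$ is even and $w=0$, Lemma 2.1 shows that the orientation twist on the first factor is $r_\beta\lambda+w_\beta\cdot a$. This is $o_\beta$ *for system (b)*, whichever $T$ we use. By Lemma 4.1, or by (Inj) for system (b) in rank $r_\beta<r$, Lemma 4.2 applies. So all the Gysin maps are injective, which proves the claim.

By the claim and (2.1),
$$H^j(\mathcal B_\alpha)\to H^j(\mathcal H^+)\text{ onto}\ \Longrightarrow\ e(W)\text{ injective on }H^{j+1-\operatorname{rk}W}(\mathcal B_\alpha^{>\mu},o_\alpha).\tag{5.2}$$

**Step 3: (Inj) in system (b).** Here $e(W)=\pm c$. Fix $r$, $\mu$ and a cohomological degree $i$, and use descending induction on $d$. For large $d$, injectivity on $H^i$ follows from (2.2) and Proposition 3.2(2).

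Suppose it holds for $\tilde\alpha=(r,d+2,0)$, and put $j=i+2r-1$. By (2.1), the map $H^j(\mathcal B_{\tilde\alpha}^{>\mu})\to H^j(\mathcal H^+)$ is onto. By (Sur) for $\tilde\alpha$, the map $H^j(\mathcal H)\to H^j(\mathcal H^+)$ is therefore onto. Also $H^j(\mathcal B_\alpha)\to H^j(\mathcal H)$ is onto, by (2.1) and Proposition 3.2(2). Now (5.2) gives injectivity on $H^i$ for $\alpha$.

System (b) is now established in all ranks. In the other two systems it suffices to prove that
$$H^*(\mathcal B_\alpha)\to H^*(\mathcal H^+)\text{ is onto.}\tag{5.3}$$
Indeed, by (5.2), multiplication by $e(W)$ then embeds $H^*(\mathcal B_\alpha^{>\mu},o_\alpha)$ in $H^*(\mathcal B_\alpha^{>\mu})$. This embedding commutes with $c$, and $c$ is injective on the target by system (b).

**Step 4: (5.3) in system (c).** The type $\tilde\alpha=(r,d+1,\delta)$ is null in system (b), so $H^*(\mathcal B_{\tilde\alpha}^{>\mu},a_1)=0$. By (2.1), the map $H^*(\mathcal B_{\tilde\alpha}^{>\mu})\to H^*(\mathcal H^+)$ is onto. The type $\tilde\alpha$ is odd in system (c), so Step 1 shows that $H^*(\mathcal H)\to H^*(\mathcal H^+)$ is onto.

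Since $e(E_{x_1})^2=\pm c$, Proposition 3.2(3) shows that $e(E_{x_1})$ is injective on $H^*(\mathcal B_\alpha,a_1)$. So $H^*(\mathcal B_\alpha)\to H^*(\mathcal H)$ is onto by (2.1), and (5.3) follows.

**Step 5: (5.3) in system (a).** Let $\mathcal H_k\subset\mathcal H^+$ be the locus where the zero divisor of $\xi:L\to E$ has degree $k$. Only finitely many $k$ occur, and $\mathcal H_k$ is closed in the open set $\mathcal H_{\le k}$.

Let $Y_k=(\operatorname{Sym}^kX)(\mathbb R)$, a closed manifold. On $Y_k\times\mathcal B_\alpha$, let $J$ be the vector bundle of rank $kr$ with fibre $H^0(L^{-1}E|_D)$ at $(D,E)$. Put $\theta=w_1(J)+w_1(TY_k)$.

Let $Z_k\subset Y_k\times\mathcal H^+$ be the zero scheme of the section $\xi|_D$ of $J$. It parametrizes injections $L(D)\to E$. By (5.1) it is smooth of codimension $kr$, so the section is transverse.

The projection $\pi:Z_k\to\mathcal H^+$ is proper. It misses $\mathcal H_{<k}$, and its fibres over $\mathcal H_k$ are reduced points. So over $\mathcal H_{\le k}$ it is the closed embedding of $\mathcal H_k$, whose normal bundle has orientation class $\theta$.

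We show that
$$H^*(Y_k\times\mathcal B_\alpha,\theta)\to H^*(\mathcal H_k,\theta)\text{ is onto.}\tag{5.4}$$
Over a component $Y$ of $Y_k$, the stack $\mathcal H_k$ is the stack of extensions of $G$ by $L(D)$ over $Y\times\mathcal B_\gamma^{>\mu}$. Here $\gamma$ has odd rank $r-1$ and $w_\gamma=w(\mathcal O(D))$. For fixed $D$ we have $\theta=w_\gamma\cdot a$, which on $\mathcal B_\gamma^{>\mu}$ is $o_\gamma$.

If $w_\gamma\ne0$, this part of the target vanishes by Lemma 4.1. If $w_\gamma=0$, then $\theta$ is pulled back from $Y$. Moreover $H^*(\mathcal B_\alpha)$ surjects onto the cohomology $H^*(\mathcal B_\gamma^{>\mu})$ of the fibre over $D$, by Proposition 3.2(2) and (Sur). The Leray–Hirsch theorem now gives (5.4).

For $\eta\in H^*(Y_k\times\mathcal B_\alpha,\theta)$, transversality and base change show that $\pi_*(\eta|_{Z_k})$ is, up to sign, the pullback of
$$\int_{Y_k}\eta\,e(J)\in H^*(\mathcal B_\alpha).$$
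Its restriction to $\mathcal H_{\le k}$ is the Gysin image of $\eta|_{\mathcal H_k}$. By (5.4), the whole kernel of $H^*(\mathcal H_{\le k})\to H^*(\mathcal H_{<k})$ therefore comes from $H^*(\mathcal B_\alpha)$. Induction on $k$ proves (5.3), and with it the proposition. ∎

## 6. The recursion and its solution

**Proposition 6.1.** Let $\beta,\gamma$ be non-null and $\alpha=\beta+\gamma$. With coefficients $o_\alpha$, the Gysin map of the wall stratum $S=S_{\beta,\gamma}$ is zero if $\beta$ and $\gamma$ are both odd. Otherwise it is injective.

*Proof.* If one of the types is even, apply (Inj), (4.1) and Lemma 4.2.

Suppose both are odd, and let $\nu$ be the slope of $\gamma$. Let $\pi:\mathcal Q\to\mathcal B_\alpha^{\ge\nu}$ be the part of the relative Quot scheme that parametrizes subsheaves $F\subset E$ of type $\beta$. It is proper.

Since $E$ has no quotient of slope $<\nu$, the quotient $G=E/F$ is a semistable bundle, and $F\in\mathcal B_\beta^{\ge\nu}$. Thus $\mathcal Q$ is the stack of extensions over $\mathcal B_\beta^{\ge\nu}\times\mathcal B_\gamma^{ss}$, and it is smooth. By (4.1) there is a pushforward
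$$\pi_*:H^*(\mathcal Q)\to H^{*+\kappa(\beta,\gamma)}(\mathcal B_\alpha^{\ge\nu},o_\alpha).$$
On $\mathcal Q$ we have $\pi^*c=c(F)c(G)=0$. So $c$ annihilates the image of $\pi_*$. Since $\alpha$ is even, (Inj) gives $\pi_*=0$.

Over the open set obtained by adding the wall strata up to and including $S$, the map $\pi$ is the closed embedding of $S$. Indeed, $E\to G$ factors through the slope $\nu$ Harder–Narasimhan quotient of $E$, and on this open set that quotient has rank at most $r_\gamma$. By (Sur) for $\beta$, every class on $S$ extends to $\mathcal Q$. Its Gysin image is therefore the restriction of a class in the image of $\pi_*$, so it is zero. ∎

*Proof of Theorem 1.1 for real bundles.* Fix a system. For non-null $\alpha$, let $\mathsf P_\alpha$ be the series of $H^*(\mathcal B^{ss}_\alpha,o_\alpha)$ and $\mathsf Q_\alpha$ that of $H^*(\mathcal B_\alpha,o_\alpha)$. For a sequence of non-null types, $j$ of which are odd, put
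$$\operatorname{wt}(\alpha_1,\dots,\alpha_l)=(-t)^{-\lfloor j/2\rfloor}\,t^{\sum_{i<k}\kappa(\alpha_i,\alpha_k)}.$$
If the sequence is cut into consecutive blocks, its weight is the product of the weights of the blocks and the weight of the sequence of block sums.

Adding a stratum of codimension $\kappa$ with injective Gysin map adds $t^\kappa$ times its series. If the Gysin map is zero, it subtracts $t^{\kappa-1}$ times its series. So Proposition 6.1 gives, for $\nu<d/r$,
$$P_t(\mathcal B_\alpha^{\ge\nu},o_\alpha)=P_t(\mathcal B_\alpha^{>\nu},o_\alpha)+\sum_{\substack{\beta+\gamma=\alpha\\ \gamma\text{ of slope }\nu}}\operatorname{wt}(\beta,\gamma)\,P_t(\mathcal B_\beta^{>\nu},o_\beta)\,\mathsf P_\gamma .$$
Here and below, sums run over non-null types. Iterating and using (2.2), we obtain
$$\mathsf Q_\alpha=\sum_{\substack{\beta_1+\dots+\beta_k=\alpha\\ \text{slopes strictly decreasing}}}\operatorname{wt}(\beta_1,\dots,\beta_k)\prod_i\mathsf P_{\beta_i}.\tag{6.1}$$

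For a sequence $(\alpha_1,\dots,\alpha_l)$ with sum $\alpha$, define its heights by $h_i=d_1+\dots+d_i-s_id/r$. Summation by parts gives
$$\sum_{i<k}\kappa(\alpha_i,\alpha_k)=(g-1)\sum_{i<k}r_ir_k+\sum_{i=1}^{l-1}(r_i+r_{i+1})h_i.\tag{6.2}$$
We claim that
$$\mathsf P_\alpha=\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ h_1,\dots,h_{l-1}>0}}(-1)^{l-1}\operatorname{wt}(\alpha_1,\dots,\alpha_l)\prod_i\mathsf Q_{\alpha_i}.\tag{6.3}$$

All these sums converge $t$-adically, by (6.2). Substitute (6.1) into the right side of (6.3). The term $\operatorname{wt}(\beta_1,\dots,\beta_k)\prod\mathsf P_{\beta_i}$ then has coefficient $\sum_{A\subset I\subset B}(-1)^{|I|}$. Here $A$ is the set of $i<k$ with $\operatorname{slope}\beta_i\le\operatorname{slope}\beta_{i+1}$, and $B$ is the set of $i<k$ at which the height of $(\beta_1,\dots,\beta_k)$ is positive.

This coefficient vanishes unless $A=B$. If $B\neq\emptyset$, the last index of maximal height lies in $B\setminus A$. If $A=\emptyset$, the slopes decrease strictly, so all interior heights are positive. Hence $A=B$ only when $k=1$, which proves (6.3).

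Now fix the ranks $r_i$ and the parities $\epsilon_i$ of $d_1+\dots+d_i$. The heights then range independently over
$$h_i\in2\left\langle\frac{s_id}{2r}-\frac{\epsilon_i}2\right\rangle+2\mathbb Z_{\ge0}.$$
By (6.2), the sum of $(-1)^{l-1}t^{\sum\kappa}$ over these heights is $\Phi(\mathbf r,\epsilon)$. It remains to insert the values of $\mathsf Q$.

* **System (a).** Tensoring with $\mathcal O(\sum_{w_j=1}x_j)$ reduces any odd-rank type to $w=0$. Modulo $2r$, this changes $d$ as stated in the theorem. All $\epsilon_i$ are $0$. We have $\mathsf Q=0$ for even types by Lemma 3.1, and $\mathsf Q=Q_r$ for odd types by Proposition 3.2(2).
* **System (b).** All ranks are even, all $\epsilon_i$ are $0$, and $\mathsf Q=Q_r$.
* **System (c).** Number the circles so that $w=\delta$. A non-null type is odd exactly when its degree is odd. By Proposition 3.2(3), $\mathsf Q$ is $Q_r^{(0)}$ for even types and $Q_r^{(1)}$ for odd types.

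In each case $o_\alpha=0$ for the type in the theorem, so $\mathsf P_\alpha=P$. This gives the three formulas. Surjectivity of the Kirwan map is (Sur). ∎

## 7. Quaternionic bundles

Suppose $n=0$. There is a quaternionic line bundle of degree $g-1$ [BHH]. Tensoring with it identifies quaternionic bundles of rank $r$ and degree $d$ with real bundles of rank $r$ and degree $d+r(g-1)$.

For odd $r$ we have $d\equiv g-1 \pmod 2$. So the new degree is congruent modulo $2r$ to whichever of $d$ and $d+r$ is even. For even $r$, formula (b) depends only on $d$ modulo $r$. In both cases the theorem follows from the real case.

Suppose $n>0$. Then all ranks and degrees are even, and every type contains a bundle $F=F_0\oplus\overline{\sigma^*F_0}$. For this $F$, the real part of $R\operatorname{Hom}(F,G)$ is the complex $R\operatorname{Hom}_{\mathbb C}(F_0,G)$, so it is oriented. The same holds in the other variable. Hence Lemma 2.1 is replaced by $w_1(R\operatorname{Hom}(F,G))=0$.

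In the proof of Proposition 3.2, a real circle now has $\mathcal L_j=LBSp(r/2)$, which is standard. An antipodal circle carries a quaternionic line bundle, so its factor is unchanged. Thus $H^*(\mathcal B)$ has series $Q_r$, and $c$ is injective on it.

Declare every type even, with $o_\alpha=0$. Give $T=\mathcal O_{q+\bar q}$ a quaternionic structure, and use quaternionic frames in §2. Then $W\cong E_q$ as before. Lemma 4.2, Steps 1–3 of Proposition 5.1 and §6 now apply exactly as in system (b). This proves formula (b) and Kirwan surjectivity, and completes the proof of Theorem 1.1. ∎
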